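\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A Stokes formula for cyclic cocycles\\ on twisted convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Angel's theorem that a gerbe with an arbitrary
connection on a discrete translation groupoid, proper or not, determines a
morphism from a twisted complex of simplicial forms to the periodic cyclic
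complex of the twisted convolution algebra. In homogeneous coordinates the
simplicial curvature is a diagonal matrix whose compatibility with the face maps
can be read off from its formula. The JLO cochain becomes the integral of a
scalar form over configurations of points on a circle, and the chain map
property becomes Stokes' theorem. The same argument shows that the morphism is
homotopic to one given by a closed formula, with no group cochains.
\end{abstract}

\tableofcontents

\section{Introduction}

For a discrete group $\Gamma$ acting on a manifold $M$, the convolution algebra
$C_c^\infty(M\rtimes\Gamma)$ takes the place of the functions on the quotient.
Connes' map $\Phi$ \cite[III.2]{connes} produces cyclic cocycles on this algebra
from equivariant cohomology classes. A gerbe $L$ on $M\rtimes\Gamma$ twists the
convolution product, and its Dixmier--Douady class twists equivariant
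cohomology, so one expects a twisted version of $\Phi$.

Mathai and Stevenson \cite{ms} treated gerbes on manifolds, and Tu and Xu
\cite{tx} gerbes on proper \'etale groupoids. Both use a formula of JLO type
\cite{jlo,gorokhovsky}. When the action is not proper, the gerbe may have no
connection that respects its product. Angel \cite{angel,thesis} overcame this
with the simplicial forms of Dupont \cite{dupont}. He defined a simplicial
curvature 3-form $\Theta$ and a morphism
$\Psi_2\circ\Psi_1\circ\Psi_0\circ\tau_\nabla$ from the $\Theta$-twisted
simplicial complex to the periodic cyclic complex of
$C_c^\infty(M\rtimes\Gamma,L)$. Benameur, Gorokhovsky and Leichtnam \cite{bgl}
later built a twisted $\Phi$ map for Hausdorff \'etale groupoids. They too map
first to groupoid cochains with cyclic coefficients, and they finish with
constructions from \cite{bn,crainic}.

The main result of this paper is a short, self-contained proof of Angel's
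theorem, for the same map and under the same hypotheses. Two observations
replace the two long computations of \cite{angel}.

The first is that Angel's matrix-valued curvature is diagonal, and that over a
simplex with vertices $p_0,\dots,p_k\in\Gamma$ its entries are the scalar forms
\[
\vartheta_g=\sum_i t_i\,\theta(p_i,g)
 +\sum_{i<j}\alpha(p_i,p_j,g)\wedge(t_i\,dt_j-t_j\,dt_i).
\]
Here $\theta$ is the curvature of the given connection and $\alpha$ is its
failure to respect the product. Setting $t_i=0$ deletes the vertex $p_i$, so
compatibility with the face maps needs no calculation.

The second concerns the JLO formula. Place matrix entries $a_0,\dots,a_n$ at
points $s_0,\dots,s_n$ of a circle of length one, and label the arc between two
neighbours by the matrix index they share. If the $i$th arc has label $g_i$ and
length $\sigma_i$, then for a suitable connection $D$ the scalar form
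\[
\chi=\exp\Big(-\sum_i\sigma_i\vartheta_{g_i}\Big)\prod_i(a_i+ds_i\,Da_i)
\qquad\text{satisfies}\qquad (d-\iota)\chi=\Theta\wedge\chi ,
\]
where $\iota$ is contraction with the generator of rotations. Now integrate this
identity. Collisions of points give $b$, rotation gives $B$, and the faces of the
simplex give the group coboundary. No Duhamel formula and no manipulation of
noncommuting exponentials is needed. The remaining algebraic maps take a few
lines each.

The method also gives something more. Using the arc lengths $\sigma_i$ as the
simplex coordinates $t_i$, we obtain a morphism $\Phi_L$ defined by a closed
formula, and an explicit homotopy from it to Angel's map.

The objects $\Theta$, $\tau_\nabla$ and $\Psi_i$ are Angel's. The forms
$\vartheta_g$ are curvings in the sense of \cite{brylinski}. The description of
$B$ by rotating points on a circle comes from Jones \cite{jones} and from the
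iterated integrals of Getzler, Jones and Petrack \cite{gjp}; an equivariant
Stokes formula on configuration spaces is applied to cyclic chains in \cite{cf}.
The free action of $\Gamma$ on chains used in Section~\ref{sec:alg} is a standard
device for crossed products \cite{nistor}. The map $\Psi_1$ is the collating
formula of \cite[\S9]{bt}, which we treat in the manner of the homological
perturbation lemma. No result of these papers is assumed.

Section~2 defines the two complexes, and Section~3 puts the gerbe in homogeneous
form. Section~4 constructs $\Theta$. Section~5 proves the main theorem and then
derives the closed formula. Remarks~\ref{rmk:curv}, \ref{rmk:jlo} and
\ref{rmk:psi} check that our objects are those of \cite{angel}.

\section{Preliminaries}

Throughout, $M$ is a smooth manifold of dimension $m$ with a right action of a
discrete group $\Gamma$. A superscript $g$ denotes pullback along $x\mapsto xg$,
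so that $(f^h)^g=f^{gh}$. Forms are complex valued and obey the Koszul sign rule.
Products of manifolds are oriented in the order written.

\subsection{Simplicial forms}

A \emph{$k$-simplex} is a tuple $p=(p_0,\dots,p_k)\in\Gamma^{k+1}$. We write
$\partial_ip$ for $p$ with $p_i$ deleted, and $gp=(gp_0,\dots,gp_k)$. The
standard simplex $\Delta^k$ has barycentric coordinates $t_0,\dots,t_k$. It is
oriented by $dt_1\cdots dt_k$, so its boundary is $\sum_i(-1)^i\{t_i=0\}$.

\begin{defn}
A \emph{compatible form} is a family of forms $\omega_p$ on $\Delta^k\times M$,
one for each $k\ge0$ and each $k$-simplex $p$, such that
\[
\omega_p|_{t_i=0}=\omega_{\partial_ip},\qquad \omega_{gp}=(\omega_p)^g .
\]
It has \emph{type} $(r,q)$ if it has degree $r$ along $M$ and $q$ along the
simplex. The exterior derivative splits accordingly as $d=d_M+d_\Delta$.
\end{defn}

These are Dupont's forms on the nerve of $M\rtimes\Gamma$. The component over
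$(g_1,\dots,g_k)$ in the nerve is $\omega_p$ for
\begin{equation}\label{eq:inhom}
p=(1,\ g_1,\ g_1g_2,\ \dots,\ g_1\cdots g_k).
\end{equation}

\subsection{The twisted complex and the cyclic complex}

Let $u$ be a formal variable of degree $2$.

\begin{defn}
Let $\underline\Omega((M\rtimes\Gamma)_\bullet)[u]$ be the space of polynomials
in $u$ whose coefficients are compatible forms with values in the orientation
bundle of $M$. If $\omega$ has type $(r,q)$, then $u^j\omega$ has degree
$2j+(m-r)+q$. For a closed compatible 3-form $\Theta$ with $\Theta^{0,3}=0$, the
\emph{twisted simplicial complex} is this space with the degree one differential
\[
d_{\Theta_u}=u\,d_M+d_\Delta+\Theta_u\wedge{},\qquad
\Theta_u=u^2\Theta^{3,0}+u\,\Theta^{2,1}+\Theta^{1,2}.
\]
\end{defn}

\begin{defn}
For a locally convex algebra $\A$ with unitization $\widetilde\A$, let $CC^n(\A)$
be the space of separately continuous multilinear functionals on
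$\widetilde\A\times\A^n$ if $n>0$, and on $\A$ if $n=0$. The \emph{periodic
cyclic complex} is $(CC^\bullet(\A)[u^{-1},u],\,b+uB)$, where $b$ and $B$ are the
transposes of
\begin{align*}
b(a_0,\dots,a_n)&=\sum_{i=0}^{n-1}(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_n)
   +(-1)^n(a_na_0,a_1,\dots,a_{n-1}),\\
B(a_0,\dots,a_n)&=\sum_{j=0}^n(-1)^{nj}(1,a_j,\dots,a_n,a_0,\dots,a_{j-1}).
\end{align*}
In the first line $a_0\in\widetilde\A$. In the second $a_0\in\A$, and
$B(1,a_1,\dots,a_n)=0$.
\end{defn}

In all our complexes an element of a given degree is determined by its value at
$u=1$. So an identity between homogeneous maps of the same degree can be checked
at $u=1$, where the two differentials above become $d+\Theta\wedge{}$ and $b+B$.

\begin{rmk}\label{rmk:signs}
The signs printed in \cite{angel} are not all consistent. For example, the
$\alpha$-term of the simplicial 2-form has different signs in the introduction
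and in Section~4.3 there. We let the Koszul rule and the orientations fix all
signs. Multiplying $e$-forms by $(-1)^{e(e-1)/2}$ turns $d+\Theta\wedge{}$ into
the operator $\omega\mapsto(-1)^ed\omega-\omega\wedge\Theta$ with which
\cite{angel} computes. That paper also uses $\widetilde\A$ for $n=0$. This only
adds a direct summand to the complex, and our $0$-cochains are extended by zero
on the adjoined unit.
\end{rmk}

\section{$S^1$-gerbes}

\begin{defn}
A \emph{gerbe datum} $(L,\mu,\nabla)$ on $M\rtimes\Gamma$ consists of line
bundles $L_g\to M$ for $g\in\Gamma$, associative isomorphisms
$\mu_{g,h}:L_g\otimes(L_h)^g\to L_{gh}$, and arbitrary connections $\nabla_g$ on
the $L_g$.
\end{defn}

Put $L_{g,h}=(L_{g^{-1}h})^g$. Let $\nabla_{g,h}$ be the pulled back connection
and $\theta(g,h)$ its curvature. The pullbacks of $\mu$ are associative products
$L_{f,g}\otimes L_{g,h}\to L_{f,h}$, which we write as juxtaposition. All these
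data are equivariant under the identifications $(L_{g,h})^f=L_{fg,fh}$.

Right multiplication identifies $L_{g,h}$ with $\Hom(L_g,L_h)$, and the products
with composition from left to right. In particular $L_{g,g}$ is the trivial
algebra bundle $\C$, in a unique and hence equivariant way. A product along a
closed path of indices is therefore a scalar. Being a trace, it is unchanged by
cyclic permutation of the factors.

The \emph{discrepancy} $\alpha(f,g,h)\in\Omega^1(M)$ is defined, for sections $a$
of $L_{f,g}$ and $a'$ of $L_{g,h}$, by
\[
\nabla_{f,h}(aa')=(\nabla_{f,g}a)a'+a\,\nabla_{g,h}a'+\alpha(f,g,h)\,aa'.
\]
Differentiating a triple product in its two bracketings, and comparing
curvatures, we get respectively
\begin{gather}
\alpha(g,h,l)-\alpha(f,h,l)+\alpha(f,g,l)-\alpha(f,g,h)=0,\label{eq:cocycle}\\
d\alpha(f,g,h)=\theta(f,h)-\theta(f,g)-\theta(g,h).\label{eq:dalpha}
\end{gather}

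\section{Simplicial curvature 3-form}

Fix a $k$-simplex $p$ and put $w_{ij}=t_i\,dt_j-t_j\,dt_i$. Since
$w_{ij}=-w_{ji}$ and $\sum_iw_{ij}=dt_j$, any forms $\beta_0,\dots,\beta_k$
satisfy
\begin{equation}\label{eq:whitney}
\sum_{i<j}(\beta_j-\beta_i)\wedge w_{ij}=\sum_j\beta_j\wedge dt_j .
\end{equation}

\begin{defn}
Over $\Delta^k\times M$ define a connection on each $L_{g,h}$, and a 2-form for
each $g\in\Gamma$, by
\begin{align*}
D&=\nabla_{g,h}+\sum_{i=0}^k t_i\,\alpha(p_i,g,h),\\
\vartheta_g&=\sum_{i=0}^k t_i\,\theta(p_i,g)
   +\sum_{0\le i<j\le k}\alpha(p_i,p_j,g)\wedge w_{ij}.
\end{align*}
\end{defn}

Restriction to $t_i=0$ removes exactly the terms that involve $p_i$. So $D$ and
$\vartheta_g$ are compatible with faces. They are also equivariant under
simultaneous translation of $p$, $g$ and $h$.

\begin{prop}\label{prop:curv}
The connections $D$ obey the Leibniz rule, and $D=d$ on $L_{g,g}=\C$. On
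$L_{g,h}$ we have $D^2=\vartheta_h-\vartheta_g$. The form $\Theta=-d\vartheta_g$
does not depend on $g$, and is a closed compatible 3-form with $\Theta^{0,3}=0$.
\end{prop}

\begin{proof}
The defect in the Leibniz rule on $L_{f,g}\otimes L_{g,h}$ is
\[
\sum_it_i\big(\alpha(f,g,h)+\alpha(p_i,f,h)-\alpha(p_i,f,g)-\alpha(p_i,g,h)\big),
\]
which vanishes by \eqref{eq:cocycle}. Applying the rule to $1\cdot1=1$ in
$L_{g,g}$ gives $D1=0$.

Put $\beta_i=\alpha(p_i,g,h)$. By \eqref{eq:dalpha},
\[
D^2=\theta(g,h)+d\sum_it_i\beta_i
   =\sum_it_i\big(\theta(p_i,h)-\theta(p_i,g)\big)-\sum_i\beta_i\wedge dt_i .
\]
By \eqref{eq:cocycle}, $\alpha(p_i,p_j,h)-\alpha(p_i,p_j,g)=\beta_i-\beta_j$. So
\eqref{eq:whitney} shows that the right side is $\vartheta_h-\vartheta_g$.

The curvature of a line bundle is closed, so $d\vartheta_g=d\vartheta_h$. Hence
$\Theta$ is well defined, and it inherits compatibility and equivariance from the
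$\vartheta_g$. Finally $\Theta^{0,3}=0$ because $\vartheta_g$ has only the types
$(2,0)$ and $(1,1)$.
\end{proof}

We call $\Theta$ the \emph{simplicial curvature 3-form}, and we put
$\vartheta_{g,u}=u\,\vartheta_g^{2,0}+\vartheta_g^{1,1}$.

\begin{rmk}\label{rmk:curv}
Take $p$ as in \eqref{eq:inhom}. Angel's connection $\nabla^k$ on
$\E=\bigoplus_gL_g$ is diagonal, equal to
$\nabla_g-\sum_{i\ge1}t_i\alpha(1,p_i,g)$ on $L_g$. By \eqref{eq:cocycle} it
induces $D$ on $\Hom(L_g,L_h)$. Put $\beta_0=0$ and $\beta_i=\alpha(1,p_i,g)$ for
$i\ge1$. By \eqref{eq:dalpha}, on $L_g$,
\[
(\nabla^k)^2=\sum_{i\ge0}t_i\theta(p_i,g)+\sum_{i\ge1}t_i\theta(1,p_i)
  +\sum_i\beta_i\wedge dt_i .
\]
The form $\alpha(p_i,p_j,g)-(\beta_j-\beta_i)$ is zero for $i=0<j$, and is
$\alpha(1,p_i,p_j)$ for $1\le i<j$. So \eqref{eq:whitney} gives
\[
\operatorname{diag}(\vartheta_g)=(\nabla^k)^2-\sum_{i\ge1}t_i\theta(1,p_i)
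  +\sum_{1\le i<j}\alpha(1,p_i,p_j)\wedge w_{ij}.
\]
This is the simplicial 2-form $\vartheta$ displayed in the introduction of
\cite{angel}, and $\Theta=-\nabla^k\vartheta$ is the 3-form defined there. Its
integrals over $\Delta^1$ and $\Delta^2$ are $\theta$ and $\alpha$, so it
represents the Dixmier--Douady class.
\end{rmk}

\section{Cocycles on the twisted convolution algebra}

We can now state the main theorem. The maps in it are defined in
Sections~\ref{sec:jlo} and~\ref{sec:alg}.

\begin{thm}[Angel]\label{thm:main}
For every gerbe datum $(L,\mu,\nabla)$ on $M\rtimes\Gamma$, the composite
$\Psi_2\circ\Psi_1\circ\Psi_0\circ\tau_\nabla$ is a morphism of complexes
\[
\big(\underline\Omega((M\rtimes\Gamma)_\bullet)[u],\,d_{\Theta_u}\big)
\longrightarrow
\big(CC^\bullet(C_c^\infty(M\rtimes\Gamma,L))[u^{-1},u],\,b+uB\big).
\]
\end{thm}

\subsection{The twisted convolution algebra and its loops}

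The \emph{twisted convolution algebra} is
\[
\A=C_c^\infty(M\rtimes\Gamma,L)=\bigoplus_gC_c^\infty(M,L_g),
\]
with $x*y=\mu_{g,h}(x\otimes y^g)$ for sections $x$ of $L_g$ and $y$ of $L_h$. We
also use the matrix algebra $\B=\bigoplus_{g,h}C_c^\infty(M,L_{g,h})$, which is
Angel's $\Gamma_c^\infty(\End\E)$. The group acts on it by $a\mapsto a^g$.

\begin{defn}
A \emph{loop} with \emph{labels} $g_0,\dots,g_n$ is a tuple $a=(a_0,\dots,a_n)$
with $a_i\in C_c^\infty(M,L_{g_{i-1},g_i})$, where $g_{-1}=g_n$. A \emph{loop
chain} is a loop $a$ or a tuple $(1,a)=(1,a_0,\dots,a_n)$. Let
$K^\bullet\subset CC^\bullet(\B)$ consist of the cochains that vanish on all other
tuples of matrix entries, with or without a leading $1$.
\end{defn}

The operators $b$ and $B$ send loop chains to sums of loop chains. If the indices
of two cyclically adjacent entries of a tuple do not match, then every nonzero
term of its image under $b$ or $B$ has a mismatch too. So $K^\bullet$ is a
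subcomplex, and identities in it can be tested on loop chains.

Let $C^{k,n}$ be the space of maps $c:\Gamma^{k+1}\to K^n$ with
$c(gp)(z^g)=c(p)(z)$ for every loop chain $z$. These are the homogeneous group
cochains. Put $C=\bigoplus_{k,n}C^{k,n}[u^{-1},u]$, graded by $k+n$ and the
degree of $u$. Its differential is $\delta+\bb$, where on $C^{k,n}$
\[
(\delta c)(p)=\sum_{i=0}^{k+1}(-1)^ic(\partial_ip),\qquad \bb=(-1)^k(b+uB).
\]
We identify the complex $K^\Gamma[u^{-1},u]$ of invariant cochains with the
constant maps in $C$ with $k=0$.

\subsection{The JLO morphism}\label{sec:jlo}

Let
\[
Q_n=\{s\in\R^{n+1}: s_0\le s_1\le\dots\le s_n\le s_0+1\}.
\]
Its points describe $n+1$ cyclically ordered points on $\R/\mathbb Z$. Put
$s_{n+1}=s_0+1$. The arc lengths $\sigma_i=s_{i+1}-s_i$, $0\le i\le n$, sum to
$1$. Let $\iota$ be contraction with $\sum_{i=0}^n\partial/\partial s_i$. Inside
$Q_n$ lie two simplices,
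\begin{align*}
F_n&=\{0=s_0\le s_1\le\dots\le s_n\le1\},
   &&\text{oriented by }(-1)^n\,ds_1\cdots ds_n,\\
G_n&=\{0\le s_0\le s_1\le\dots\le s_n\le1\},
   &&\text{oriented by }(-1)^{n+1}ds_0\cdots ds_n .
\end{align*}

\begin{defn}
A \emph{cyclic family} over $\Delta^k$ assigns to each loop $a=(a_0,\dots,a_n)$ a
form $\eta(a)$ on $\Delta^k\times Q_n\times M$, with values in the orientation
bundle of $M$ and compact support along $M$. For fixed labels it must be
multilinear and separately continuous in the $a_i$. Moreover:
\begin{enumerate}
\item[(C1)] $\eta(a)$ is invariant under the translations
  $s\mapsto(s_0+r,\dots,s_n+r)$;
\item[(C2)] $\eta(a)$ is the pullback of $\eta(a_1,\dots,a_n,a_0)$ under
  $s\mapsto(s_1,\dots,s_{n+1})$;
\item[(C3)] for $0\le i<n$, the restriction of $\eta(a)$ to
  $\{s_i=s_{i+1}\}\cong Q_{n-1}$ is $\eta(a_0,\dots,a_ia_{i+1},\dots,a_n)$.
\end{enumerate}
Such a family defines an element $I\eta$ of $K^n$ for every $n$, by
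\[
I\eta(a)=\int_{\Delta^k\times F_n\times M}\eta(a),\qquad
I\eta(1,a)=\int_{\Delta^k\times G_n\times M}\eta(a).
\]
\end{defn}

\begin{lem}\label{lem:stokes}
For a cyclic family $\eta$ over $\Delta^k$,
\[
I\big((d-\iota)\eta\big)=\sum_{i=0}^k(-1)^iI(\eta|_{t_i=0})+(-1)^k(b+B)I\eta,
\]
where the sum is omitted if $k=0$.
\end{lem}

\begin{proof}
Apply Stokes' theorem to $I(d\eta)$. The boundary of $\Delta^k$ gives the sum.
With our orientations, the boundary of $F_n$ is the alternating sum of the faces
\[
s_0=s_1,\quad s_1=s_2,\quad\dots,\quad s_{n-1}=s_n,\quad s_n=1,
\]
and the boundary of $G_n$ is the alternating sum of the same list preceded by
$s_0=0$. By (C3), and by (C2) for the last face, these faces give the successive
terms of $I\eta(ba)$ and of $I\eta(b(1,a))$. So they contribute $(-1)^k\,bI\eta$.

It remains to show that $-I(\iota\eta)=(-1)^kBI\eta$. Both sides vanish on
$(1,a)$, since no term of $\iota\eta$ contains all of $ds_0,\dots,ds_n$. To
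evaluate them on $a$, let $R_n=\{s\in Q_n:0\le s_0\le1\}$, oriented like $G_n$.
This region is swept out by translating $F_n$ for unit time, so (C1) gives
\[
-\int_{\Delta^k\times F_n\times M}\iota\eta(a)
  =(-1)^k\int_{\Delta^k\times R_n\times M}\eta(a).
\]
Cut $R_n$ into the pieces $\{s_{j-1}\le1\le s_j\}$, $1\le j\le n+1$. The map
\[
s\longmapsto(s_j-1,\dots,s_n-1,s_0,\dots,s_{j-1})
\]
takes the $j$th piece onto $G_n$ and multiplies the orientation by $(-1)^{nj}$.
By (C1) and (C2), the integral over this piece is
$(-1)^{nj}I\eta(1,a_j,\dots,a_n,a_0,\dots,a_{j-1})$. The sum over $j$ is
$I\eta(Ba)$.
\end{proof}

For a $k$-simplex $p$, a loop $a$ with labels $g_0,\dots,g_n$, and an element
$\omega$ of the twisted simplicial complex, define forms on
$\Delta^k\times Q_n\times M$ by
\begin{equation}\label{eq:chi}
\begin{split}
\chi_p(a)&=\exp\Big(-\sum_{i=0}^n\sigma_i\vartheta_{g_i,u}\Big)
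   \prod_{i=0}^n(a_i+ds_i\,Da_i),\\
\eta_p(\omega)(a)&=\chi_p(a)\wedge\omega_p .
\end{split}
\end{equation}
The exponential is a finite sum. The product is taken from left to right and lies
in $L_{g_n,g_n}=\C$. Thus $\chi_p(a)$ is a scalar form, and all its factors are
even.

\begin{prop}\label{prop:eta}
Each $\eta_p(\omega)$ is a cyclic family, and
\[
\eta_p(\omega)|_{t_i=0}=\eta_{\partial_ip}(\omega),\qquad
\eta_{gp}(\omega)(a^g)=\big(\eta_p(\omega)(a)\big)^g .
\]
At $u=1$ we have $(d-\iota)\,\eta_p(\omega)=\eta_p(d\omega+\Theta\wedge\omega)$.
\end{prop}

\begin{proof}
The displayed identities hold because $D$, $\vartheta_g$ and $\omega$ are
compatible with faces and equivariant. Condition (C1) holds because only
$\sigma_i$ and $ds_i$ occur in \eqref{eq:chi}. Condition (C2) is the cyclic
invariance of products along closed paths. Condition (C3) is the Leibniz rule:
\[
(a_i+ds\,Da_i)(a_{i+1}+ds\,Da_{i+1})=a_ia_{i+1}+ds\,D(a_ia_{i+1}).
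\]

Now set $u=1$. By Proposition~\ref{prop:curv}, $D-\iota$ is an odd derivation
that equals $d-\iota$ on scalar forms. Put
$\lambda_i=ds_i\wedge(\vartheta_{g_i}-\vartheta_{g_{i-1}})$. The same proposition
and $ds_i\wedge ds_i=0$ give
\begin{align*}
(D-\iota)(a_i+ds_i\,Da_i)&=-ds_i\,D^2a_i=-\lambda_i\,(a_i+ds_i\,Da_i),\\
(d-\iota)\Big(-\sum_i\sigma_i\vartheta_{g_i}\Big)
   &=\Theta-\sum_i(ds_{i+1}-ds_i)\wedge\vartheta_{g_i}=\Theta+\sum_i\lambda_i .
\end{align*}
When we differentiate \eqref{eq:chi} the $\lambda_i$ cancel, leaving
$(d-\iota)\chi_p(a)=\Theta\wedge\chi_p(a)$. Since $\chi_p(a)$ is even and
$\iota\omega_p=0$, the last assertion follows.
\end{proof}

\begin{thm}\label{thm:jlo}
The formula $\tau(\omega)(p)=I\eta_p(\omega)$ defines a morphism from the twisted
simplicial complex to $(C,\delta+\bb)$.
\end{thm}

\begin{proof}
We first count degrees. In the coefficient of $u^i$ in $\chi_p(a)$, the degree
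along $M$ exceeds the degree along $\Delta^k\times Q_n$ by $2i$. This is because
$ds\,Da$ and $\vartheta_g^{1,1}$ have one differential of each kind, while
$u\vartheta_g^{2,0}$ has two along $M$. So if $\omega$ has type $(r,q)$, then
$\tau(\omega)$ has a component in $u^iC^{k,n}$ only when $2i+k+n=(m-r)+q$. Hence
$\tau(\omega)$ is a finite sum and $\tau$ preserves degree.

The cochain $\tau(\omega)$ is homogeneous, by Proposition~\ref{prop:eta} and the
invariance of integration over $M$. Lemma~\ref{lem:stokes} and
Proposition~\ref{prop:eta} give
\begin{equation}\label{eq:master}
\tau(d_{\Theta_u}\omega)(p)
  =\sum_{i=0}^k(-1)^i\tau(\omega)(\partial_ip)+(-1)^k(b+uB)\,\tau(\omega)(p)
\end{equation}
at $u=1$, and hence in general. The right side is $(\delta+\bb)\tau(\omega)$ at
$p$.
\end{proof}

Restriction to the simplices \eqref{eq:inhom} is the standard isomorphism from
homogeneous to inhomogeneous group cochains. Its inverse is $\Psi_0$, and we
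define $\tau_\nabla$ by $\tau=\Psi_0\circ\tau_\nabla$.

\begin{rmk}\label{rmk:jlo}
In the product in \eqref{eq:chi}, only the term $a_0\prod_{i\ge1}ds_i\,Da_i$
contributes to the integral over $F_n$. Only $\prod_{i\ge0}ds_i\,Da_i$
contributes over $G_n$. Since $\vartheta$ is diagonal, the value of
$\tau_\nabla(\omega)$ on $(\tilde a_0,a_1,\dots,a_n)$ is therefore
\[
\pm\int_M\int_{\Delta^k}\omega_p\wedge\int_{\Delta^n}
\tr\big(\tilde a_0\,e^{-\sigma_0\vartheta_u}Da_1\,e^{-\sigma_1\vartheta_u}
 \cdots Da_n\,e^{-\sigma_n\vartheta_u}\big)\,d\sigma_1\cdots d\sigma_n ,
\]
with a sign that depends only on degrees. The trace vanishes off loop chains. By
Remark~\ref{rmk:curv}, this is the JLO formula of \cite[\S5.2]{angel}. The
differential $b+uB+(-1)^n\delta$ used there is conjugate to $\delta+\bb$ by the
sign $(-1)^{kn}$.
\end{rmk}

\subsection{The algebraic morphisms}\label{sec:alg}

For a loop $a$ let $\gamma(a)=\gamma(1,a)=g_{-1}$, the first index of $a_0$. Then
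$\gamma(z^g)=g\gamma(z)$ for every loop chain $z$. Define operators $\kappa$ and
$\pi$ on $c\in C^{k,n}$ by
\begin{align*}
(\kappa c)(p_0,\dots,p_{k-1})(z)&=(-1)^kc(p_0,\dots,p_{k-1},\gamma(z))(z)&&(k>0),\\
(\pi c)(z)&=c(\gamma(z))(z)&&(k=0),
\end{align*}
with $\kappa=0$ for $k=0$ and $\pi=0$ for $k>0$. Then $\pi$ is a projection of
$C$ onto $K^\Gamma[u^{-1},u]$. Expanding $\delta c$ at
$(p_0,\dots,p_k,\gamma(z))$ gives $\delta\kappa+\kappa\delta=1-\pi$. The operator
$S=1+\bb\kappa$ is invertible, because $\bb\kappa$ lowers $k$.

\begin{lem}\label{lem:psi1}
The map $\Psi_1=\pi S^{-1}:C\to K^\Gamma[u^{-1},u]$ is a morphism of complexes,
and it is the identity on $K^\Gamma[u^{-1},u]$.
\end{lem}

\begin{proof}
Using $\bb^2=0$, $\delta\bb=-\bb\delta$ and $\kappa\bb\pi=0$, we find
\[
(\delta+\bb)S=\delta+\bb(1-\delta\kappa)=\delta+\bb(\kappa\delta+\pi)
   =S(\delta+\bb\pi).
\]
Therefore
\begin{equation}\label{eq:conj}
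S^{-1}(\delta+\bb)=(\delta+\bb\pi)S^{-1}.
\end{equation}
Apply $\pi$, and use $\pi\delta=0$ and $\pi\bb\pi=\bb\pi$, to get
$\Psi_1(\delta+\bb)=\bb\Psi_1$. The last assertion holds because $S=1$ for $k=0$.
\end{proof}

Every section $a$ of $L_{g,h}$ equals $(\bar a)^g$ for a unique section $\bar a$
of $L_{g^{-1}h}$. Applying this to each entry, with $\bar1=1$, turns a loop chain
$z$ into a tuple $\bar z$ for $\A$. The tuples so obtained are those whose
entries from $\A$ are sections of $L_{h_0},\dots,L_{h_n}$ with $h_0\cdots h_n=1$.
Each of them comes from exactly one $\Gamma$-orbit of loop chains, since
$g_i=g_{i-1}h_i$ and $g_{-1}$ may be chosen freely.

\begin{lem}\label{lem:psi2}
For $c\in K^\Gamma$ put $(\Psi_2c)(\bar z)=c(z)$, and let $\Psi_2c$ vanish on
tuples with $h_0\cdots h_n\ne1$. Then $\Psi_2:K^\Gamma\to CC^\bullet(\A)$
commutes with $b$ and $B$.
\end{lem}

\begin{proof}
By the definition of the products, $\overline{aa'}=\bar a*\bar a'$ for sections
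$a$ of $L_{f,g}$ and $a'$ of $L_{g,h}$. So $z\mapsto\bar z$ commutes with $b$ and
$B$. These operators change $h_0\cdots h_n$ only by conjugation, so they also
preserve the span of the tuples with $h_0\cdots h_n\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The composite is $\Psi_2\circ\Psi_1\circ\tau$. Its three factors are morphisms by
Theorem~\ref{thm:jlo} and Lemmas~\ref{lem:psi1} and~\ref{lem:psi2}.
\end{proof}

\begin{rmk}\label{rmk:psi}
Angel's formula for $\Psi_2$ evaluates $c$ on the lift with $\gamma(z)=1$, so it
agrees with ours. His contracting homotopy is $\kappa$, up to sign, and his
formula for $\Psi_1$ on $c\in C^{k,n}$ is
\[
(-\bb\kappa)^kc-\kappa\big((-\bb\kappa)^{k-1}\bb c+(-\bb\kappa)^k\delta c\big),
\]
without the term containing $\bb c$ if $k=0$. The component of \eqref{eq:conj} in
group degree one says that the large bracket equals $\delta(-\bb\kappa)^kc$. So
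his formula is $(1-\kappa\delta)(-\bb\kappa)^kc=\pi S^{-1}c$.
\end{rmk}

\subsection{A closed formula}

This subsection is not needed for Theorem~\ref{thm:main}. It shows that the group
cochains can be bypassed, by letting each loop supply its own simplex. For a loop
$a$ with labels $g_0,\dots,g_n$, put
\begin{equation}\label{eq:closed}
\Phi_L(\omega)(\bar a)=\frac1{(n+1)!}\sum_{\rho}\int_{F_n\times M}
\Big[\chi_p(a)\wedge\omega_p\Big]_{
\substack{p=(g_{\rho(0)},\dots,g_{\rho(n)})\\
          t=(\sigma_{\rho(0)},\dots,\sigma_{\rho(n)})}},
\end{equation}
where $\rho$ runs over the permutations of $\{0,\dots,n\}$ and the substitution
for $t$ is a pullback of forms. On $(1,\bar a)$ use $G_n$ in place of $F_n$. On
tuples with $h_0\cdots h_n\ne1$ let $\Phi_L(\omega)$ vanish.

\begin{thm}
The map $\Phi_L$ is a morphism between the complexes of Theorem~\ref{thm:main},
and it is chain homotopic to $\Psi_2\circ\Psi_1\circ\Psi_0\circ\tau_\nabla$.
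\end{thm}

\begin{proof}
Allow the last vertex of a simplex to be a new symbol $*$, fixed by $\Gamma$. Let
$p=(p_0,\dots,p_{k-1},*)$ with $k\ge0$, and let $a$ be a loop. Put
$p^\rho=(p_0,\dots,p_{k-1},g_{\rho(0)},\dots,g_{\rho(n)})$, and define
$f_\rho:\Delta^k\times Q_n\to\Delta^{k+n}\times Q_n$ by
\[
f_\rho(t,s)=\big((t_0,\dots,t_{k-1},t_k\sigma_{\rho(0)},\dots,
   t_k\sigma_{\rho(n)}),\,s\big).
\]
Set
\[
\eta_p(\omega)(a)=\frac1{(n+1)!}\sum_\rho
   f_\rho^*\big(\eta_{p^\rho}(\omega)(a)\big).
\]

Proposition~\ref{prop:eta} remains true for these $p$. Indeed, $f_\rho$ commutes
with translations, which gives (C1) and the formula for $d-\iota$. Averaging over
all orderings gives (C2). Where $\sigma_i=0$, the coordinate of the vertex $g_i$
vanishes, so this vertex can be deleted from $p^\rho$. Each ordering of the other
vertices then occurs $n+1$ times, which gives (C3). Setting $t_i=0$ deletes $p_i$
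if $i<k$, and deletes all of $g_0,\dots,g_n$ if $i=k$. Equivariance is clear.

The maps $f_\rho$ do not involve $M$, so the degree count in
Theorem~\ref{thm:jlo} is unchanged. Hence \eqref{eq:master} holds for these $p$
as well, with $\tau(\omega)(p)=I\eta_p(\omega)$.

For $p=(*)$, equation \eqref{eq:master} says that
$\varphi(\omega)=\tau(\omega)(*)$ is a morphism into $K^\Gamma[u^{-1},u]$. So
$\Phi_L=\Psi_2\circ\varphi$ is a morphism. For an ordinary $k$-simplex $p$ put
$(H\omega)(p)=(-1)^{k+1}\tau(\omega)(p,*)$. Then \eqref{eq:master} at $(p,*)$
reads
\[
\tau-\varphi=H\,d_{\Theta_u}+(\delta+\bb)H .
\]
Apply $\Psi_2\Psi_1$. Since $\Psi_1\varphi=\varphi$, the map $\Psi_2\Psi_1H$ is
the required homotopy.
\end{proof}

\end{document}
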